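\documentclass[a4paper,11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\parskip \medskipamount

\title{Rainbow matchings, colour degrees and Alspach's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\maketitle

\begin{abstract}
The colour degree of a vertex in an edge-coloured graph counts each colour at that vertex once. LeSaulnier, Stocker, Wenger and West proved that minimum colour degree $2k$ forces a rainbow matching of size $k$. We show that, for large $k$, this remains true when every repeated colour is counted twice. In particular, we prove Alspach's conjecture from 1988 for all large $k$: whenever a $2k$-regular graph is decomposed into $2$-factors, some matching contains exactly one edge of each factor.
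\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph on $n$ vertices whose edges are coloured, not necessarily properly. A matching is \emph{rainbow} if no colour occurs on it twice. We write $d_c(v)$ for the number of edges of colour $c$ at a vertex $v$, and set
\[
\delta^c(G)=\min_v\sum_c\min\{1,d_c(v)\},\qquad
\delta^c_2(G)=\min_v\sum_c\min\{2,d_c(v)\}.
\]
The first parameter is the usual \emph{minimum colour degree}. Note that $\delta^c(G)\le\delta^c_2(G)\le2\delta^c(G)$.

Much of the interest in rainbow matchings comes from the conjectures of Ryser, Brualdi and Stein on Latin squares. These ask for a rainbow matching when there are hardly any vertices or colours to spare. Montgomery~\cite{mont} proved that, for large $k$, every properly edge-coloured $K_{k,k}$ has a rainbow matching of size $k-1$.

For arbitrary colourings, Li and Wang~\cite{liwang} conjectured that there is a rainbow matching of size $\lceil\delta^c(G)/2\rceil$ once $\delta^c(G)\ge4$. LeSaulnier, Stocker, Wenger and West~\cite{lsww} obtained $\lfloor\delta^c(G)/2\rfloor$, and Kostochka and Yancey~\cite{ky} settled the conjecture. The factor $2$ can be saved if there are many spare vertices. Indeed, $\delta^c(G)\ge k$ forces a rainbow matching of size $k$ if $n\ge17k^2/4$ (Kostochka, Pfender and Yancey~\cite{kpy}), if $n\ge4k-3$ (Lo and Tan~\cite{lotan}, with $4k-4$ for $k\ge4$), and if $n\ge7k/2+2$ (Lo~\cite{lo}). Lo and Tan asked how small $n$ can be.

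Can the factor $2$ be saved with almost no spare vertices? A classical instance of this question is due to Alspach~\cite{alspach}. He conjectured that if $G$ is $2k$-regular and each colour class is a $2$-factor, then $G$ has a rainbow matching of size $k$. Here $\delta^c(G)=k$, every colour must be used, and $n$ may be as small as $2k+1$. The conjecture was proved for $n\ge3.23k$ by Kouider and Sotteau~\cite{ks}, for $n\ge3k-2$ by Stong~\cite{stong}, and for $n\ge(2+o(1))k$ by Munh\'a Correia, Pokrovskiy and Sudakov~\cite{cps}. For every $n$, Anstee and Caccetta~\cite{ac} found a rainbow matching of size $k-O(k^{2/3})$.

In this paper, we prove a colour degree theorem which has no hypothesis on $n$. For large $k$, it contains both Alspach's conjecture and the bound of~\cite{lsww}.

\begin{thm}\label{main}
There exists $k_0$ such that, for all $k\ge k_0$, every edge-coloured graph $G$ with $\delta^c_2(G)\ge2k$ contains a rainbow matching of size $k$.
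\end{thm}

\begin{cor}
Alspach's conjecture holds for all $k\ge k_0$.
\end{cor}

The bound $2k$ is best possible for every even $k$; see Section~\ref{remarks}. On the way, we show that $2k$ vertices suffice for an approximate solution to the problem of Lo and Tan. For proper colourings this is due to Gy\'arf\'as and S\'ark\"ozy~\cite{gs}, with a better error term.

\begin{thm}\label{approx}
If $\delta^c(G)\ge k$ and $n\ge2k$, then $G$ contains a rainbow matching of size $k-o(k)$.
\end{thm}

\section{Main Result}

The \emph{elements} of $G$ are its vertices and its colours. We identify an edge $uv$ with the triple $\{u,v,c(uv)\}$, where $c(uv)$ is its colour. Thus $G$ is also a $3$-uniform hypergraph, and the matchings of this hypergraph are the rainbow matchings. Given weights on the edges of a hypergraph, the \emph{load} of a point, or of a pair of points, is the total weight of the edges containing it. A \emph{fractional matching} is a non-negative weighting in which every point has load at most $1$, and its \emph{size} is its total weight. We call $G$ \emph{$2$-bounded} if $d_c(v)\le2$ for all $c$ and $v$. In this case every element lies in at most $n$ edges, and any two elements lie in at most two common edges.

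Asymptotic notation refers to sequences of graphs with $k,n\to\infty$, and is uniform over their elements. Conclusions are claimed for all sufficiently late members of the sequence. We write `whp' for `with probability $1-o(1)$'.

Here is an outline of the proof. If linearly many vertices or colours are spare, we find an almost large enough matching and then augment it. Otherwise $G$ is close to a $2$-factorised complete graph. We then show that a small leftover set can be absorbed whenever it is a short integer combination of suitable edges. This is an additive condition on the elements that we leave uncovered, and it is easy to meet if two elements are spare. In a $2$-factorised $K_{2k+1}$ only one vertex is spare, and the value required of it might not be taken by any vertex. We prevent this in advance by a Hall-type argument, using the fact that every colour appears twice at every vertex.

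The closest earlier work is that of Montgomery~\cite{mont}, who introduced absorbers that exploit the hidden algebraic structure of a colouring. Parts (a) and (b) of Lemma~\ref{full} below are analogues of results for proper colourings in~\cite{mont,bmmp}. Passing through an integral relaxation is an idea from Keevash's work on designs~\cite{keevash}. Further sources are named where they are used.

Besides the theorems of Lo and Tan and of Lo stated above, we need four results. The first is Kahn's fractional form of Pippenger's theorem.

\begin{thm}[Kahn~\cite{kahn}]\label{kahn}
For every $\eta>0$ there is $\sigma>0$ such that the following holds. If a hypergraph with edges of size at most $3$ has a fractional matching of size $s$ in which every pair has load less than $\sigma$, then it has a matching of size at least $(1-\eta)s$.
\end{thm}

\begin{thm}[Ehard, Glock and Joos~\cite{egj}, a special case]\label{egj}
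Let $\Delta$ be large and $\Delta^{3/2}\le m\le\Delta^4$. A $3$-uniform hypergraph with $m$ edges, degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$ has a matching of size at least $(1-\Delta^{-1/900})m/\Delta$.
\end{thm}

\begin{thm}[Montgomery~\cite{trees}]\label{template}
For every $d\ge1$ there is a bipartite graph with classes $X$ and $Y\cup Z$, where $|X|=3d$ and $Y,Z$ are disjoint sets of size $2d$, with the following properties. Its degrees are bounded by an absolute constant, and for every $Z'\subseteq Z$ of size $d$ it has a perfect matching between $X$ and $Y\cup Z'$.
\end{thm}

This is proved in~\cite{trees} for large $d$. For bounded $d$, take a complete bipartite graph.

The \emph{fractional width} of a finite family $\mathcal F$ of non-empty sets is the minimum of $\sum_Ff(F)$ over all $f\colon\mathcal F\to[0,\infty)$ with $\sum_Ff(F)|E\cap F|\ge1$ for every $E\in\mathcal F$.

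\begin{thm}[Aharoni, Berger and Meshulam~\cite{abm}]\label{abm}
If $\bigcup_{i\in I}\mathcal F_i$ has fractional width greater than $|I|-1$ for every non-empty $I\subseteq\{1,\dots,m\}$, then there are pairwise disjoint sets $F_1\in\mathcal F_1,\dots,F_m\in\mathcal F_m$.
\end{thm}

\subsection{The approximate result}

Large monochromatic stars prevent a direct use of Theorem~\ref{kahn}, so we first assign their colours to their centres at random. Merging matchings along short paths, as we do below, goes back to Chekuri, Vondr\'ak and Zenklusen~\cite{cvz}. A matching of bounded dependence was used for a similar purpose in~\cite{cchmp}.

\begin{proof}[Proof of Theorem~\ref{approx}]
Fix a small $\eta>0$. By~\cite{lotan} we may assume that $n\le4k$. Let each vertex $u$ choose $k$ incident edges of distinct colours, regarded as arcs leaving $u$. Let $(x_v)$ be a stationary distribution of the Markov chain which moves from $u$ to a uniformly random one of the $n-k$ vertices that are not out-neighbours of $u$. Then
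\[
(n-k)x_v+\sum_{u\to v}x_u=1\quad\text{for every }v.
\]
Give each arc leaving $u$ the weight $x_u\le1/k$. As $n-k\ge k$, this is a fractional matching of size $k$. Let $y(v,c)$ be the total weight of the arcs of colour $c$ entering $v$.

Take a sufficiently rapidly decreasing sequence of $\lceil1/\eta\rceil+1$ positive constants, starting with $\eta$. For some consecutive terms $\delta>\delta'$, the pairs with $\delta'<y(v,c)\le\delta$ carry total weight at most $\eta k$. Delete their arcs. Call $(v,c)$ \emph{heavy} if $y(v,c)>\delta$. The heavy pairs form a bipartite graph $B$ of maximum degree at most $1/\delta$.

We construct a random matching $M$ of $B$. Let $j$ be least with $2^j\ge1/(\eta\delta)$. Replace each $e\in B$ by $\lfloor(1-\eta)2^jy(e)\rfloor$ parallel edges, and split the resulting multigraph into $2^j$ matchings by K\"onig's theorem. Merge these in pairs, in $j$ rounds, as follows. In the union of two matchings, delete each edge independently with probability $\eta/(2j)$, and then delete every component with more than $L$ edges. In each remaining component, keep the edges of one of the two matchings, chosen by a fair coin. For a large constant $L=L(\eta,j)$, each edge survives a round with conditional probability between $(1-\eta/j)/2$ and $1/2$. So the final matching $M$ satisfies
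\[
(1-3\eta)y(e)\le\Pr(e\in M)\le(1-\eta)y(e).
\]

A \emph{node} is an element of $G$ or a heavy pair. An element is \emph{present} if $M$ does not cover it, and a heavy pair is present if it belongs to $M$. Each node $z$ is present with probability $q_z\ge q:=\delta/2$. All our random choices can be read from independent variables attached to the edges of $B$, with a component using the coin of its first edge in a fixed order. The presence of a node depends only on the variables within bounded distance of it. Call two nodes \emph{close} if they are equal or these sets of variables intersect. Each node is close to at most $\Lambda=\Lambda(\eta,\delta)$ nodes.

Define a weighted hypergraph on the nodes. An arc $u\to v$ of colour $c$ gives its weight to $\{u,(v,c)\}$ if $(v,c)$ is heavy, and to $\{u,v,c\}$ otherwise. A matching on present nodes yields a rainbow matching of the same size. Every pair of nodes has load at most $\tau:=\delta'+2/k$, which we may take as small as we wish in terms of $\eta$ and $\delta$.

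Delete the hyperedges containing two distinct close nodes. One of the two must be a vertex of $G$, so we lose weight at most $n\Lambda\tau\le\eta k$. Multiply the remaining weights by $1-4\eta$ and call the result $w$. Its size is at least $(1-6\eta)k$. If the heavy pairs at an element $z$ have total weight $h$, then $q_z\ge1-h$, while the load of $z$ is $w(z)\le(1-4\eta)(1-h)$. Hence $w(z)\le(1-\eta)q_z$. The same inequality holds for heavy pairs.

Now give $e$ the weight $w(e)/\prod_{z\in e}q_z$ if all its nodes are present, and weight $0$ otherwise. The expected weight of $e$ is $w(e)$. If $z$ is present, its new load is $L_z/q_z$, where
\[
L_z=\sum_{e\ni z}w(e)\prod_{z'\in e\setminus\{z\}}\frac{\mathbf 1[z'\text{ is present}]}{q_{z'}}
\]
is independent of the presence of $z$. We have $\E L_z=w(z)$. Each term of $L_z$ is independent of all others except for terms of total $w$-weight at most $2\Lambda\tau$, so $\Var L_z\le2\Lambda\tau q^{-2}w(z)$. The expected amount by which the new load of $z$ exceeds $1$ is therefore
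\[
\E\max\{L_z-q_z,0\}\le\frac{\Var L_z}{\eta q_z}\le\eta\,w(z).
\]
These bounds sum to at most $3\eta k$. Lowering weights to remove the excess, we obtain, for some $M$, a fractional matching of size at least $(1-9\eta)k$ on the present nodes. Its pairs have load at most $\tau q^{-3}$, so Theorem~\ref{kahn} gives a matching of size at least $(1-10\eta)k$.
\end{proof}

\subsection{Many spare vertices or colours}

Suppose from now on that, whenever $\delta^c_2(G)\ge2k$, every vertex $u$ has chosen $2k$ incident edges, at most two of each colour. We regard them as \emph{arcs} leaving $u$. An edge is \emph{mutual} if both its ends chose it. The mutual edges form a $2$-bounded graph with at least $2kn-\binom n2$ edges.

The augmenting argument in the next proof follows the pattern of Woolbright~\cite{wool}; compare also the Claim in~\cite{lotan}.

\begin{lem}\label{vertices}
Fix $\eps>0$. If $\delta^c_2(G)\ge2k$ and $n\ge(2+\eps)k$, then $G$ has a rainbow matching of size $k$.
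\end{lem}

\begin{proof}
As $\delta^c(G)\ge k$, we may assume by~\cite{lo} that $n<7k/2+2$. Let $p>0$ be a sufficiently small constant, and let $R$ contain each vertex independently with probability $p$. For vertex sets $A,S$ and a set $D$ of colours, let $e_D(A,S)$ count the pairs $(a,s)\in A\times S$ that form a mutual edge with colour in $D$. We claim that whp $|R|=(p+o(1))n$ and
\begin{enumerate}[(i)]
\item $\delta^c(G-R)\ge(1-2p^2)k$;
\item every vertex receives at most $0.43|R|$ non-mutual arcs from $R$;
\item $e_D(R,S)=p\,e_D(V(G),S)+o(n^2)$ for all $S$ and all $D$ with $|D|\le k$.
\end{enumerate}
A colour chosen twice by a vertex survives there with probability at least $1-p^2$, and a colour chosen once with probability at least $1-p$. A vertex receives at most $n-2k\le(3/7+o(1))n$ non-mutual arcs. So (i) and (ii) follow from Chernoff's bound.

For (iii), let $N_{vc}=\sum_u(\mathbf 1[u\in R]-p)$, summing over the mutual edges $uv$ of colour $c$. The terms of $\tr(NN^T)^2$ correspond to mutual edges $u_1v,u_2v',u_3v',u_4v$, where the first two share a colour and so do the last two. A term has mean zero unless $u_1\in\{u_2,u_3,u_4\}$. This leaves $O(n^3)$ terms, by $2$-boundedness. Thus whp $N$ has operator norm $o(n)$, which gives (iii).

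Fix such an $R$. By (i) and Theorem~\ref{approx}, $G-R$ has a rainbow matching of size at least $(1-3p^2)k$. Since
\[
\sum_{j\le3p^2k}\bigl(4+21\log(k/j)\bigr)=O\bigl(p^2\log(1/p)k\bigr)<|R|/1000,
\]
it suffices to prove the following.

\noindent\textbf{Claim.} Let $M$ be a rainbow matching of size $k-j$, where $j\ge1$, and put $g=4+21\log(k/j)$. If $M$ covers at most $|R|/1000-g$ vertices of $R$, then some rainbow matching of size $|M|+1$ has at most $g$ vertices outside $V(M)$.

Suppose not, and let $U=R\setminus V(M)$. Call a vertex \emph{rich} if it is joined to $U$ by four mutual edges whose colours do not occur on $M$. No vertex of $U$ is rich. No edge of $M$ has two rich ends, since it could then be replaced by two edges.

We construct distinct $u_1,u_2,\ldots\in U$ and $\emptyset=J_0\subset J_1\subset\dots\subseteq M$ with $|J_{i+1}|\ge1.05|J_i|+j$. Let $C_i$ be the set of colours not on $M\setminus J_i$. We maintain that, for each $c\in C_i$, there is a rainbow matching $M_c\supseteq M\setminus J_i$ of size $|M|$ which avoids $c$ and lies in $V(M)\cup\{u_1,\dots,u_i\}$. The growth condition forces $i\le|J_i|$ and $i\le g-3$. We reach a contradiction by showing that the construction never stops.

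Write $J=J_i$, $U_i=U\setminus\{u_1,\dots,u_i\}$ and $S=V(J)\cup\{u_1,\dots,u_i\}$. Then $|S|\le3|J|$ and $|U_i|\ge0.999|R|$. Each vertex of $U_i$ sends at least $2k-2|M\setminus J|=2|J|+2j$ arcs with colours in $C_i$. They all end in $S\cup V(M)$, as otherwise one of them extends some $M_c$.

Let $D$ be the set of colours on $J$. We first show that
\begin{equation}\label{few}
e_D(U_i,S)\le0.01|J||U_i|.
\end{equation}
The left side is at most $6|J|^2$, so if \eqref{few} fails then $|J|=\Omega(n)$. In that case (iii) gives
\begin{align*}
e_D(U_i,U_i)&\ge e_D(R,U_i)-e_D(R,R\setminus U_i)\\
&\ge p|J|\bigl(0.01|U_i|-2|R\setminus U_i|\bigr)-o(n^2)>0,
\end{align*}
which is impossible as $D\subseteq C_i$.

At most $|J|$ vertices of $S$ are rich, and each receives at most $|U_i|$ arcs from $U_i$. By (ii), each other vertex of $S$ receives at most $0.44|U_i|$ arcs from $U_i$ with colours in $C_i$, apart from those counted in \eqref{few}. So some $u_{i+1}\in U_i$ sends at most $(1+0.88+0.01)|J|$ such arcs to $S$. Its remaining arcs with colours in $C_i$ meet at least $0.05|J|+j$ edges of $M\setminus J$. Add these edges to $J$ to form $J_{i+1}$. If the arc $u_{i+1}v$ of colour $c$ meets the added edge $e$, then $M_c-e+u_{i+1}v$ is the required matching for the colour of $e$. This proves the claim.
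\end{proof}

The next proof reserves a random set of colours, as in~\cite{aps,mps}.

\begin{lem}\label{colours}
Fix $0<\eps<1$. Suppose that $\delta^c_2(G)\ge2k$, that $n=(2+o(1))k$, and that every set of $k$ colours misses at least $\eps n^2$ mutual edges. Then $G$ has a rainbow matching of size $k$.
\end{lem}

\begin{proof}
All but $o(n^2)$ pairs of vertices are mutual edges. Call a mutual edge \emph{rare} if its colour is on at most $(1-\eps)n$ mutual edges. Fewer than $k$ colours exceed this bound, since $k$ such colours would miss at most $(\eps/2+o(1))n^2$ mutual edges. So there are at least $\eps n^2$ rare edges. Let $f_un$ be the number of rare edges at $u$, and let $f\ge2\eps$ be the mean of the $f_u$. With $\theta=\eps/16$, give each mutual edge $uv$ the weight
\[
\frac1n\Bigl(1+\theta\bigl(\mathbf 1[uv\text{ is rare}]-f_u-f_v+f\bigr)\Bigr).
\]
This expression is positive, and its sum over all $v\in V(G)$ is $1$. So vertices have load at most $1$, and the total weight is $n/2-o(n)$. A colour on at most $(1-\eps/4)n$ mutual edges has load at most $(1-\eps/4)(1+2\theta)\le1-\eps/8$. For any other colour, the sum of $f_u+f_v$ over its mutual edges is at least $2fn-\eps n/2$, so its load is at most $1-\theta(f-\eps/2)$. Thus every colour has load at most $1-p$, where $p=\theta\eps$.

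Reserve each colour independently with probability $p$. Drop the edges with reserved colours and divide the other weights by $1-p$. Whp every vertex load changes by $o(1)$. Theorem~\ref{kahn} then gives a rainbow matching $M$ of size $n/2-o(n)$ with no reserved colour. Also, whp every vertex sees at least $pk/2$ reserved colours.

Let $N_{uv}=\mathbf 1[c(uv)\text{ is reserved}]-p$ on mutual edges, and $N_{uv}=0$ elsewhere. Only $O(n^3)$ closed walks of four mutual edges repeat a colour, so $\E\tr N^4=O(n^3)$. Hence whp $N$ has operator norm $o(n)$. In that case any two disjoint sets of $\Omega(n)$ vertices are joined by $\Omega(n^2)$ mutual edges with reserved colours.

While $|M|<k$, take two uncovered vertices $a,b$. As long as $M$ uses $o(n)$ reserved colours, we can find $\Omega(n)$ paths $ax'x$ and $\Omega(n)$ paths $by'y$ such that the second edges are distinct edges of $M$ and the first edges have distinct unused reserved colours. Of the $\Omega(n^2)$ mutual edges $xy$ with reserved colours, only $o(n^2)$ share a colour with $M$, $ax'$ or $by'$. Take any other one, and replace $x'x,y'y$ by $ax',xy,y'b$. After $o(n)$ such steps, $|M|=k$.
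\end{proof}

\subsection{Absorption}

Call $G$ \emph{nearly full} if it is $2$-bounded, it has $(1/2+o(1))n$ colours, and every element lies in $(1-o(1))n$ edges. Deleting $o(n)$ elements preserves this property. In this subsection $G$ is nearly full and is viewed as a hypergraph. Set
\[
\gamma=1/5000,\quad\beta=\gamma/30,\quad\ell=10^5,\quad\rho=n^{-\gamma/2},\quad t=\lceil n^{1-\gamma}\log n\rceil.
\]

The following notions refer to a subhypergraph $H$ of $G$. A \emph{port} of an element $x$ is a pair which forms an edge with $x$. An \emph{absorber} for a set $Y$ of six elements is a set $A$ of at most $12\ell$ other elements such that $H[A]$ and $H[A\cup Y]$ both have perfect matchings. We call $Y$ \emph{robust} if every set of at most $\rho n$ elements is avoided by some absorber for $Y$.

A \emph{configuration} consists of an edge $x_1x_2x_3$, called its \emph{centre}, and a port $a_ib_i$ of each $x_i$, with all nine elements distinct. It is robust if the union of its three ports is robust. An edge is \emph{bad} if it is the centre of more than $n^3/\log n$ non-robust configurations.

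We find absorbers as even cycles in an auxiliary graph. The count of closed walks is a version of an argument of Janzer~\cite{janzer}, whose work is also used to build gadgets in~\cite{bmmp}.

\begin{lem}\label{core}
There is a subhypergraph $H$ of $G$ with no bad edge, such that $H$ omits at most $n^{1-\beta}$ elements and each element of $H$ lies in at most $n^{1-\beta}$ edges outside $H$.
\end{lem}

\begin{proof}
Start with $G$. As long as possible, delete an edge that is currently bad, or an element that has lost more than $n^{1-\beta}$ edges. We show below that at most $n^{2-3\beta}$ edges are deleted for being bad. This suffices. Indeed, suppose that $m=\lceil n^{1-3\beta/2}\rceil$ elements are deleted. Each of the first $m$ lost at most $2m$ edges through deletions of other elements. So $m(n^{1-\beta}-2m)\le3n^{2-3\beta}$, which is false.

Suppose then that more than $n^{2-3\beta}$ bad edges are deleted. Just before each such deletion, record every non-robust configuration $\alpha$ centred at that edge. Let $F_\alpha$ consist of its nine elements and of at most $\rho n$ elements meeting all current absorbers for its ports. Form a multigraph on the at most $8n^3$ ordered triples of elements, in which each recorded configuration is one edge, joining $(a_1,a_2,a_3)$ to $(b_1,b_2,b_3)$. Its average degree is $\Omega(n^{2-3\beta}/\log n)$. Let $P$ be its adjacency matrix and let $h_j=\tr P^j$.

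An edge at a given triple $a$ is determined, up to eight choices, by its ordered centre. So the degrees are $O(n^2)$. Say that a step from $a$ to $a'$ \emph{clashes} with a walk $\omega$ if its centre or $a'$ meets $F_\alpha$ for some $\alpha$ on $\omega$. Each of $x_i$ and $a'_i$ determines the other up to two choices. So if $\omega$ has length $\ell$, then $O(\rho n^2)$ steps from $a$ clash with $\omega$.

Consider the closed walks of length $2\ell$ whose first step clashes with the walk formed by their last $\ell$ steps. In the sums below, $\omega$ runs over all walks of length $\ell$, from $a$ to $z$ say, and $f$ runs over the steps $a\to a'$ that clash with $\omega$. By the Cauchy--Schwarz inequality, the number of these closed walks is
\begin{align*}
\sum_{\omega,f}P^{\ell-1}(a',z)
&\le\Bigl(\sum_{\omega,f}P^\ell(a,z)\Bigr)^{1/2}
\Bigl(\sum_{\omega,f}\frac{P^{\ell-1}(a',z)^2}{P^\ell(a,z)}\Bigr)^{1/2}\\
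&=O\bigl((\rho n^2h_{2\ell})^{1/2}(n^2h_{2\ell-2})^{1/2}\bigr).
\end{align*}
H\"older's inequality for the eigenvalues gives $h_{2\ell-2}\le(8n^3)^{1/\ell}h_{2\ell}^{1-1/\ell}$, and $h_{2\ell}^{1/(2\ell)}$ is at least the average degree. So the number above is
\[
O\bigl(n^{-\gamma/4+3\beta+3/(2\ell)}\log n\bigr)\,h_{2\ell}=o(h_{2\ell}).
\]
Hence some closed walk $T_0T_1\dots T_{2\ell}$ has no such clash, for any starting point and either direction. For each of its steps $\alpha$, the centres of the other steps and the $2\ell-2$ triples not on $\alpha$ all avoid $F_\alpha$. In particular, its $2\ell$ triples and $2\ell$ centres are pairwise disjoint.

Let $\alpha_j$ join $T_{j-1}$ to $T_j$, where we may assume that $\alpha_1$ was recorded no later than the others. At that time, all edges of all the $\alpha_j$ were present. Let $A$ be the union of $T_2,\dots,T_{2\ell-1}$ and the centres of $\alpha_2,\dots,\alpha_{2\ell}$. For $2\le j\le2\ell$, take the centre of $\alpha_j$ when $j$ is even, and its three edges $x_ia_ib_i$ when $j$ is odd. This is a perfect matching of $A$. Exchanging the parities gives a perfect matching of $A\cup T_0\cup T_1$. So $A$ was an absorber avoiding $F_{\alpha_1}$, a contradiction.
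\end{proof}

Fix this $H$; ports and absorbers now refer to it. We work with integer combinations of elements of $H$, and identify a set with the sum of its members. Write $a\equiv_sb$ if $a-b$ is a sum of at most $s$ terms $\pm e$ with $e\in H$. Let $\kappa$ be the linear function which is $1$ on vertices and $-2$ on colours. It vanishes on all edges of $G$.

Let $Q$ contain each element of $H$ independently with probability $1/1000$. Each element has $\Omega(n)$ disjoint ports, and each robust set has $\Omega(\rho n)$ disjoint absorbers (we allow the empty absorber to be repeated). So whp:
\begin{equation}\label{Q}
\parbox{0.85\textwidth}{$|Q|\le n/500$, each element of $H$ has $\Omega(n)$ disjoint ports in $Q$, and each robust set has $\Omega(\rho n)$ disjoint absorbers in $Q$.}
\end{equation}
The next two lemmas hold for every $Q$ satisfying \eqref{Q}.

\begin{lem}\label{absorb}
Let $R\subseteq F$ be sets of elements of $H$ with $|R|\le t$ and $|F|\le t\log^4n$. There is a set $A\subseteq Q\setminus F$ of size $O(t\log^3n)$ such that $H[A\cup W]$ has a perfect matching for every $W\subseteq R$ with $W\equiv_{2t}0$.
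\end{lem}

\begin{proof}
\emph{Step 1: a short list of edges.} We find a list $\mathcal E$ of $O(t\log^3n)$ edges of $H$, with repetitions, such that every such $W$ equals $\sum_{e\in\mathcal E}\lambda_ee$ for some $\lambda_e\in\{-1,0,1\}$.

Start with $S=Z=\{z\}$ for a vertex $z$ of $H$. While $|S|\le0.9n$, at least $|S|n/20$ edges of $H$ join $S$ to other vertices. So some colour joins $S$ to at least $|S|/40$ new vertices. Add this colour to $Z$ and these vertices to $S$. After $O(\log n)$ steps we have $|S|>0.9n$. Now every colour of $H$ has an edge inside $S$, and every vertex of $H$ has a neighbour in $S$. Thus each element $x$ satisfies $x\equiv_{O(\log n)}\pi(x)$ for some $\pi(x)\in\mathbb Z^Z$. Extend $\pi$ linearly.

Let $D$ be a maximal set of edges of $H$ such that the vectors $\pi(f)$, $f\in D$, have distinct subset sums. Then $2^{|D|}\le n^{O(|Z|)}$, so $|D|=O(\log^2n)$. By maximality, $\pi(e)$ is a combination of these vectors with coefficients in $\{-1,0,1\}$, for every $e\in H$. So if $W\equiv_{2t}0$, then
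\[
W=\sum_{x\in W}\bigl(x-\pi(x)\bigr)+\sum_{f\in D}m_f\,\pi(f)
\]
with integers $|m_f|\le2t$. Express each $x-\pi(x)$ with $x\in R$, and each $\pi(f)$ with $f\in D$, as a signed sum of $O(\log n)$ edges. Let $\mathcal E$ list the terms of the former expressions once and those of the latter $2t$ times.

\emph{Step 2: a template.} We define abstract \emph{slots}, each labelled by an element, and \emph{triples} of slots, each labelled by an edge of $H$. For each $e\in\mathcal E$, create two disjoint \emph{main} triples labelled by $e$. If $x$ lies in $d>0$ members of $\mathcal E$, it labels $2d$ main slots. Create $2d$ further slots labelled $x$, and $3d$ pairs of slots labelled by the two elements of some port of $x$. Use the main slots, the further slots and the pairs as the sets $Z$, $Y$ and $X$ of Theorem~\ref{template}, respectively. Each edge of that bipartite graph defines another triple. There are $O(|\mathcal E|)$ slots, and each lies in $O(1)$ triples.

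Given $W=\sum\lambda_ee$, select $1-\lambda_e$ of the two main triples of each $e$. This leaves $d+1$ main slots labelled $x$ if $x\in W$, and $d$ otherwise. By Theorem~\ref{template}, the selection extends to a family of disjoint triples covering all slots, except for one slot labelled $x$ for each $x\in W$.

\emph{Step 3: embedding.} Independently fill each slot with a uniformly random port of its label inside $Q\setminus F$; there are $\Omega(n)$ choices. Two given slots receive intersecting ports with probability $O(1/n)$. Since $H$ has no bad edge, a given triple fails to receive a robust set with probability $O(1/\log n)$. The events of these two kinds involving any one slot have total probability $o(1)$. By the Lov\'asz local lemma, we can avoid them all.

As $t\log^4n=o(\rho n)$, we can now greedily give each triple an absorber in $Q\setminus F$, disjoint from all ports and all earlier absorbers. Let $A$ be the union of the ports and the absorbers. Given $W$, take the family from Step~2. Match each triple in the family together with its absorber, match every other absorber by itself, and match each $x\in W$ with the port in its remaining slot.
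\end{proof}

The next lemma turns the search for a perfect matching into an additive problem.

\begin{lem}\label{key}
Let $X\supseteq Q$ consist of all but $o(n)$ elements of $H$, with $\kappa(X)\in\{-1,1,2\}$. There is a set $W\subseteq X$ of size $O(n^{1-\gamma})$ with $\kappa(W)=\kappa(X)$ and the following property. If $X'$ is a set of elements of $H$ with $|X\triangle X'|\le2$ and $W\equiv_tX-X'$, then $H[X']$ has a perfect matching.
\end{lem}

\begin{proof}
Sampling $Q$ with probability $n^{-\gamma}$ gives a set $R$ of size $O(n^{1-\gamma})$ in which every element of $H$ has $\Omega(n^{1-2\gamma})$ disjoint ports. Add $O(n^{1-\gamma})$ elements of $Q$ to make $\kappa(R)=0$. Apply Lemma~\ref{absorb} three times to obtain disjoint sets $A_1,A_2,A_3\subseteq Q\setminus R$. Each has a perfect matching, so $X_0=X\setminus(R\cup A_1\cup A_2\cup A_3)$ satisfies $\kappa(X_0)=\kappa(X)$. Remove at most two elements from $X_0$ to get $X_1$ with $\kappa(X_1)=0$.

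Let $r$ be a real vector on $X_1$ with $\kappa(r)=0$. It has the same mean $\bar r$ on the vertices as on the colours. Give each edge $\{u,v,c\}$ of $H[X_1]$ the weight $(r_u+r_v+r_c-2\bar r)/n$. As $H[X_1]$ is nearly full, the vector of loads is $r-r'$, where $\|r'\|_\infty=o(\|r\|_\infty)$. Moreover $\kappa(r')=0$. Start with the all-ones vector, repeat with $r'$ in place of $r$, and sum the resulting series. We obtain weights $w(e)=(1+o(1))/n$ under which every load is exactly $1$.

Keep each edge independently with probability $\sqrt n\,w(e)$. Whp all degrees are $\sqrt n\pm n^{1/3}$. So Theorem~\ref{egj} gives a matching of $H[X_1]$ missing $O(n^{1-1/1800})=o(n^{1-2\gamma})$ elements. Greedily cover the remaining elements of $X_0$ using ports in $R$. Call the resulting matching $M$, and let $W$ be the uncovered part of $R$. Then $\kappa(W)=\kappa(X)$, and every element still has $\Omega(n^{1-2\gamma})$ disjoint ports in $W$.

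Given $X'$, we may assume that $A_1\subseteq X'$. Add perfect matchings of $A_2$ and $A_3$ to $M$, and then delete the at most two edges meeting $X\setminus X'$. At most four elements of $X'\setminus(R\cup A_1)$ are now uncovered. Cover them using ports in $W\cap X'$. The uncovered part of $X'$ is then $A_1\cup W'$, where $W'\subseteq R$ and $W'\equiv_6W+X'-X\equiv_t0$. It has a perfect matching by the choice of $A_1$.
\end{proof}

\subsection{Choosing the uncovered elements}

We keep the nearly full graph $G$ and the hypergraph $H$. The following lemma shortens any combination of elements.

\begin{lem}\label{reduce}
Let $b$ be an integer combination of elements of $H$. For some $s=O(1+\|b\|_1)$ the following hold, with maps defined on all but $o(n)$ vertices $u$ of $H$. The term $o(n)$ is uniform in $b$.
\begin{enumerate}[(i)]
\item If $\kappa(b)=0$, there is an at most $2$-to-$1$ map $y$ to the vertices of $H$ with $b+u\equiv_sy(u)$.
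\item If $\kappa(b)=-1$, there is an at most $4$-to-$1$ map $c_b$ to the colours of $H$ with $b\equiv_su+c_b(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $b=a-a'$ for vertices $a,a'$. For all but $o(n)$ vertices $u$, the edge $au$ is in $H$, and $H$ has an edge $a'y$ of the same colour. Then $b+u\equiv_2y$, and $y$ determines $u$ up to two choices.

Composing two such maps at one suitable $u$ shows that a sum of two differences of vertices is $\equiv_4$ a single difference. For a general $b$ with $\kappa(b)=0$, replace each colour by minus one of its ports. This gives a sum of at most $\|b\|_1$ differences of vertices, which we merge one at a time into a single difference. This proves (i).

For (ii), fix a vertex $a$ and apply (i) to $-b-a$. Then $u-b\equiv_s a+y(u)$. Let $c_b(u)$ be the colour of $ay(u)$ whenever this edge is in $H$, and increase $s$ by one.
\end{proof}

\begin{lem}\label{full}
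A nearly full graph $G$ has a rainbow matching of size $k$ in each of the following cases:
\begin{enumerate}[(a)]
\item $n=2k+2$ and there are $k$ colours;
\item $n=2k+1$ and there are $k+1$ colours;
\item $n=2k+1$ and each of the $k$ colours is a $2$-factor.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b), fix $Q$ as in \eqref{Q}. Greedily cover the elements outside $H$ by a rainbow matching $M$ of size $o(n)$ that avoids $Q$. Let $X$ be the set of uncovered elements, and take $W$ from Lemma~\ref{key}.

In case (a), $\kappa(W)=2$. Fix a colour $c$ of $H$ and apply Lemma~\ref{reduce}(i) to $W+c$. For all but $o(n)$ vertices $u$, we have $y(u)\in X$, and $H$ has two edges of colour $c$ from $u$ to vertices of $X$. One of these vertices, $x$ say, differs from $y(u)$. Then $W\equiv_tx+y(u)$, so $H[X\setminus\{x,y(u)\}]$ has a perfect matching.

In case (b), $\kappa(W)=-1$. Lemma~\ref{reduce}(ii) gives a vertex $u\in X$ and a colour $c\in X$ with $W\equiv_tu+c$, so $H[X\setminus\{u,c\}]$ has a perfect matching. In both cases, adding $M$ gives $k$ edges.

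In case (c) we must choose $M$ more carefully. A \emph{position} is the sum of a vertex and a colour of $H$. For each position $b$, fix a map $c_b$ from Lemma~\ref{reduce}(ii), so that $b\equiv_Cu+c_b(u)$ for an absolute constant $C$. Let $E(b)$ be the set of ordered pairs $(u,v)$ of vertices of $G$ with $c(uv)=c_b(u)$. Since every colour is a $2$-factor,
\[
|E(b)|=(2-o(1))n.
\]
Choose $Q$ satisfying \eqref{Q} such that, for every $b$, at most $n/100$ pairs $(u,v)\in E(b)$ have $v\in Q$ and $uv\notin H$. This holds whp by Chernoff's bound, because the expected number is at most $n/500$ and each vertex $v$ of $H$ contributes at most $n^{1-\beta}$.

Take a maximal family of disjoint pairs $\{x,x'\}$ of vertices of $H$ with $x\equiv_{2C+2}x'$, and call them \emph{blocks}. A vertex is \emph{safe} if it lies in $Q$ or in a block. A position $b$ is \emph{served} if $b+x\equiv_{C+1}0$ for some safe $x$.

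If $(u,v)\in E(b)$ and $uv\in H$, then $b+v\equiv_{C+1}0$. So if $b$ is not served, such a vertex $v$ is not safe. Moreover there is at most one such $v$, since two would form a new block. Denote it by $v_b$ if it exists.

Let $b_1,\dots,b_m$ be a maximal family of unserved positions with the sets $E(b_i)$ pairwise disjoint. Then
\begin{equation}\label{net}
\text{every unserved position $b$ satisfies $b\equiv_{2C}b_i$ for some $i$.}
\end{equation}
Each $E(b_i)$ contains at least $(1-o(1))n$ pairs that are not edges of $H$. There are only $o(n^2)$ such pairs in all, so $m=o(n)$. Let $V_1$ consist of the vertices $v_{b_i}$ and the vertices outside $H$. Then $|V_1|=o(n)$, and no vertex of $V_1$ is safe.

\noindent\textbf{Claim.} There are pairs $(u_i,v_i)\in E(b_i)$, $1\le i\le m$, such that the edges $u_iv_i$ form a rainbow matching which avoids $Q$ and covers at most one vertex of each block.

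To see this, discard from $E(b_i)$ the pairs $(u,v)$ for which $u\in V_1$ or one of $u,v,c(uv)$ lies in $Q$. At most $2|V_1|+10|Q|+n/100$ pairs are discarded, so at least $1.9n$ remain. Also discard the pairs that form a block. Over all $i$ together, there are at most $n$ of these.

Write $[x]$ for the block containing $x$, regarded as a single point, or for $x$ itself if it is in no block. Let $\mathcal F_i$ list the sets $\{[u],[v],c(uv)\}$ for the remaining pairs of $E(b_i)$. In all these lists together, a vertex occurs as $u$ at most $2m$ times, and a colour occurs at most $8m$ times. A vertex outside $V_1$ occurs as $v$ only through edges outside $H$, hence at most $n^{1-\beta}$ times. A vertex of $V_1$ occurs at most $n$ times. Each listed set $F$ has at most one point in $V_1$, so $\sum_E|E\cap F|\le1.1n$, where $E$ runs over all the lists.

Summing the constraints in the definition of fractional width, we see that $\bigcup_{i\in I}\mathcal F_i$ has fractional width at least
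\[
\frac{1.9n|I|-n}{1.1n}>|I|-1.
\]
The claim now follows from Theorem~\ref{abm}.

Greedily extend this matching to a rainbow matching $M$ of size $o(n)$ which covers every element outside $H$, avoids $Q$, and covers at most one vertex of each block. This is possible, since at most $n/2$ edges through an element are blocks and at most $2|Q|+o(n)$ others are unavailable. Let $X$ be the set of uncovered elements, so $\kappa(X)=1$, and take $W$ from Lemma~\ref{key}. By Lemma~\ref{reduce}(ii), $-W\equiv_{t/2}b$ for some position $b$.

If $b$ is served, then $W\equiv_tx$ for some vertex $x\in X$, because $X$ contains $Q$ and meets every block. So $H[X\setminus\{x\}]$ has a perfect matching, and we add $M$ to it.

If $b$ is not served, then \eqref{net} gives $W\equiv_t-u_i-c(u_iv_i)$ for some $i$. So $H[X\cup\{u_i,c(u_iv_i)\}]$ has a perfect matching, and we add $M-u_iv_i$ to it. Either way, exactly one vertex is left uncovered.
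\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that there is a sequence of counterexamples with $k\to\infty$. Clearly $n\ge2k+1$. A $2$-factorised $K_{2k+1}$ is excluded by Lemma~\ref{full}(c). Applying Lemmas~\ref{vertices} and~\ref{colours} to subsequences, we see that $n=(2+o(1))k$, and that some $k$ colours cover $(1/2-o(1))n^2$ mutual edges. These edges form a $2$-bounded graph $G'$. By averaging, all but $o(n)$ of the vertices and of these $k$ colours lie in $(1-o(1))n$ edges of $G'$. Call those elements \emph{typical}. Let there be $k-r$ typical colours, so $r=o(n)$.

Let $F$ be the spanning subgraph of $G$ formed by the edges of all non-typical colours. Every vertex sends at least $2r$ arcs in $F$, so $\delta^c(F)\ge r$. By~\cite{lotan}, $F$ has a rainbow matching $M$ of size $r$.

\noindent\textbf{Claim.} If $n=2k+1$, then we may take $|M|=r+1$ instead.

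In this case $G$ is complete and $2$-bounded. It is not $2$-factorised, so it has at least $k+1$ colours, and $F$ has at least $r+1$. Call an element \emph{large} if it lies in more than $6r$ edges of $F$. Given $a\le r+1$ large elements and a rainbow matching of size $r+1-a$ in $F$ avoiding them, we can greedily add one edge through each of them. So we may assume that there are exactly $a\le r$ large elements. Delete them from $F$ to obtain $F'$, which has minimum degree at least $2(r-a)$.

If $a<r$, then $F'$ has at least $(r-a)(n-r)$ edges, each sharing an element with at most $18r$ edges. So it has a rainbow matching of size $2(r-a)\ge r+1-a$. If $a=r$, we need just one edge of $F'$. Either all large elements are colours, and a further colour remains, or some large element is a vertex, and $F'$ has minimum degree at least $1$. This proves the claim.

Since $\delta^c(G)\ge k$, we can greedily extend $M$ to a rainbow matching $M'$ of size $o(n)$ covering all non-typical vertices. Put $k'=k-|M'|$. The typical elements not covered by $M'$ induce a nearly full subgraph of $G'$.

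If $n\ge2k+2$, this subgraph has at least $2k'+2$ vertices and at least $k'$ colours. If $n=2k+1$, it has $2k'+1$ vertices and at least $k'+1$ colours. After deleting $o(n)$ surplus elements, Lemma~\ref{full}(a) or~(b) gives a rainbow matching of size $k'$. Together with $M'$, it forms a rainbow matching of size $k$, a contradiction.
\end{proof}

\section{Remarks}\label{remarks}

For even $k$, the bound $2k$ in Theorem~\ref{main} cannot be lowered. Take the complete graph on $\mathbb Z_k\times\{0,1\}$ and give the edge joining $(a,i)$ to $(b,j)$ the colour $a+b$. Then $\delta^c_2=2k-1$. A rainbow matching of size $k$ would use every vertex and every colour. However, the first coordinates of the vertices sum to $0$, whereas the colours sum to $k/2$. For odd $k$, a properly coloured $K_{2k-1}$ shows that the bound can be lowered by at most one.

Our proof needs $k$ to be very large. Together with~\cite{lotan}, it leaves only finitely many graphs for which Alspach's conjecture could fail. We have not determined the exact number of vertices asked for by Lo and Tan when colours are counted only once.

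\begin{question}
Does Theorem~\ref{main} hold for every $k$? If $k$ is large and odd, is $\delta^c_2(G)\ge2k-1$ enough?
\end{question}

\end{document}
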